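\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Reaction-cross-diffusion systems]{Existence and nonexistence of global
renormalized solutions to reaction-cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Shigesada--Kawasaki--Teramoto system for $n$ species is studied with no-flux
boundary conditions and with reactions that dissipate a Boltzmann entropy but may
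grow arbitrarily fast. Global renormalized solutions are shown to exist if one
member of an explicit one-parameter family of quadratic forms is uniformly
positive. The Boltzmann entropy need not be a Lyapunov functional for the system.
The condition is optimal: if no member of the family is nonnegative, there is a
smooth entropy-dissipating reaction for which all densities blow up everywhere in
finite time, and no global renormalized solution exists. The two alternatives
cover almost every coefficient matrix. Existence and nonexistence are proved under
a side condition on the diffusion matrix, which always holds for two species with
positive coefficients.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Reactions of mass-action type dissipate an entropy, but the resulting bounds are
usually too weak to make the reaction terms integrable. Fischer \cite{Fis15} used
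renormalized solutions to deal with this difficulty for diagonal diffusion, and
Chen and J\"ungel \cite{ChJu19} did so for a population model with cross
diffusion. Their theorem requires that the diffusion dissipates the same entropy
as the reactions. In this paper, we show that this requirement can be weakened but
not removed, and we locate the threshold.

The model is the $n$-species version, $n\ge2$, of the system of Shigesada,
Kawasaki, and Teramoto \cite{SKT79}. In a bounded Lipschitz domain
$\Omega\subset\R^d$, the densities $u=(u_1,\ldots,u_n)$ solve
\begin{gather}
  \pa_t u_i-\diver J_i(u)=f_i(x,t,u),\quad
  J_i(u)=\sum_{j=1}^nA_{ij}(u)\na u_j-u_ib_i,\label{1.eq}\\
  J_i(u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\qquad
  u_i(\cdot,0)=u_i^0\quad\mbox{in }\Omega,\quad i=1,\ldots,n,\label{1.bic}
\end{gather}
where $b_i$ are given drift fields and $A(u)=A^0+A^1(u)$ with
$$
  A^0_{ij}=\delta_{ij}a_{i0},\qquad
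  A^1_{ij}(u)=\delta_{ij}\sum_{k=1}^na_{ik}u_k+a_{ij}u_i,\qquad a_{i0},\,a_{ij}\ge0.
$$
We fix $\pi\in(0,\infty)^n$ and $\lambda\in\R^n$ and introduce the Boltzmann
entropy density
$$
  h(u)=\sum_{i=1}^n\pi_i\big(u_i(\log u_i-1+\lambda_i)+e^{-\lambda_i}\big)\ge0.
$$
The reactions in \cite{ChJu19} satisfy $h'(u)\cdot f\le0$, so the weights $\pi$
are dictated by the kinetics. The coefficients are then assumed to satisfy either
the weak cross-diffusion condition
\begin{equation}\label{1.wcd}
  \pi_i=1,\quad 4a_{ii}>\sum_{j=1}^n\big(\sqrt{a_{ij}}-\sqrt{a_{ji}}\big)^2
  \quad\mbox{for all }i,
\end{equation}
or the detailed-balance condition with self-diffusion,
\begin{equation}\label{1.dbc}
  \pi_ia_{ij}=\pi_ja_{ji},\quad a_{ii}>0\quad\mbox{for all }i,j.
\end{equation}
Each of them makes $h''(u)A(u)$ positive definite.

Our starting point is that the reactions dissipate not only $h$, but also $F(h)$
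for every increasing function $F$. If $F'(s)=(\log s)^\kappa$, the Hessian of
$F(h(u))$ is, for large $|u|$, asymptotically a positive multiple of
$$
  H_{\pi,\kappa}(u)=h''(u)+\kappa\,\frac{\pi\otimes\pi}{\pi\cdot u}.
$$
This leads to the quadratic forms
$$
  Q_{\pi,\kappa}(u,z)=z\cdot H_{\pi,\kappa}(u)A^1(u)z
  =\sum_{i,j=1}^n\pi_ia_{ij}(u_jz_i+u_iz_j)
  \Big(\frac{z_i}{u_i}+\kappa\frac{\pi\cdot z}{\pi\cdot u}\Big),
$$
defined for $u\in(0,\infty)^n$ and $z\in\R^n$. It turns out that this family
decides whether global solutions exist.

We briefly describe the earlier work. Without reactions, or with slowly growing
ones, global weak solutions were obtained by Chen, Daus, and J\"ungel \cite{CDJ18}
under weak cross diffusion or detailed balance. Further sufficient conditions are
given in \cite{CJW23}, by means of a logarithmic entropy, and in \cite{CLLW24}.
For three species, Du and Huang \cite{DuHu26} characterized by a triangle
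condition the matrices for which some Boltzmann entropy is dissipated, and they
proved existence for $f=0$ when the condition is strict. Entropies with a
symmetric mobility matrix are studied systematically in \cite{CJZ26}. For
reactions without growth restrictions, the theory of \cite{Fis15,ChJu19} has been
complemented by weak-strong uniqueness \cite{Fis17,ChJu19b} and extended to
energy-reaction-diffusion systems \cite{FHKM22}, nonlinear diffusion
\cite{FFKT23}, and interface problems \cite{HoTa26}. In these works on
renormalized solutions, reaction and diffusion dissipate a common, given entropy.
We are not aware of an earlier nonexistence result for
\eqref{1.eq}--\eqref{1.bic} with entropy-dissipating reactions.

We write $\Omega_T=\Omega\times(0,T)$, $\one=(1,\ldots,1)$, and
$\Lambda=\Lambda(u)=\log(e+|u|)$, and we impose the following hypotheses.
\begin{enumerate}[label=(H\arabic*),leftmargin=12mm,itemsep=4pt]
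\item Drift: $b_i\in L^\infty(\Omega_T;\R^d)$ for all $T>0$.
\item Reactions: $f$ is continuous on
$\overline\Omega\times[0,\infty)\times[0,\infty)^n$, and for all $T>0$,
$$
  h'(u)\cdot f(x,t,u)\le C_T(1+h(u))\quad\mbox{for }(x,t)\in\Omega_T,\
  u\in(0,\infty)^n.
$$
\item Coefficients: There exist $\kappa>-1$ and $\alpha>0$ such that
$$
  Q_{\pi,\kappa}(u,z)\ge\alpha|z|^2\quad\mbox{for all }u\in(0,\infty)^n,\ z\in\R^n.
$$
\item Initial data: $u^0:\Omega\to[0,\infty)^n$ is measurable and
$\int_\Omega|u^0|\Lambda(u^0)^{1+\kappa}dx<\infty$.
\item Side condition: $a_{ij}>0$ for $i,j=1,\ldots,n$, and there exist
$\widetilde\pi\in(0,\infty)^n$, $\widetilde\kappa>-1$, and $\widetilde\alpha>0$
such that $z\cdot H_{\widetilde\pi,\widetilde\kappa}(u)A(u)z\ge\widetilde\alpha|z|^2$
for all $u\in(0,\infty)^n$, $z\in\R^n$.
\end{enumerate}

Hypothesis (H5) asks that the diffusion alone has an entropy, whose weights may be
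unrelated to the reactions. For positive $a_{ij}$, it holds whenever $n=2$, and
more generally whenever \eqref{1.wcd} or \eqref{1.dbc} holds for \emph{some}
weights. For positive $a_{ij}$, it also follows from (H3) if the $a_{i0}$ are
equal or if $\kappa^2\max_ia_{i0}\le\min_ia_{i0}$; see Section \ref{sec.range}.

\begin{definition}[Renormalized solution]\label{def}
A function $u:\Omega\times(0,\infty)\to[0,\infty)^n$ is a global {\em renormalized
solution} to \eqref{1.eq}--\eqref{1.bic} if for all $T>0$,
$$
  u\in L^\infty(0,T;L^1(\Omega))\cap L^1(0,T;W^{1,1}(\Omega)),\qquad
  \Lambda(u)^{-1}|\na u|^2\in L^1(\Omega_T),
$$
and for all $\xi\in C_0^\infty(\R^n)$ and
$\phi\in C_0^\infty(\overline\Omega\times[0,T))$,
\begin{equation}\label{1.ren}
  \int_{\Omega_T}\Big(-\xi(u)\pa_t\phi
  +\sum_{i=1}^nJ_i(u)\cdot\na\big(\pa_i\xi(u)\phi\big)
  -\xi'(u)\cdot f\,\phi\Big)dxdt=\int_\Omega\xi(u^0)\phi(\cdot,0)dx.
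\end{equation}
It is a {\em weak solution} if $J_i(u)$, $f_i\in L^1(\Omega_T)$ and \eqref{1.ren}
holds for $\xi(u)=u_i$, $i=1,\ldots,n$.
\end{definition}

Identity \eqref{1.ren} is the one used in \cite{Fis15,ChJu19}. The regularity
class contains all functions in $L^2(0,T;H^1(\Omega))$ with bounded mass. Our
first main result is the following one.

\begin{theorem}[Global existence]\label{thm.ex}
Let (H1)--(H4) hold. If $\kappa\neq0$, assume also (H5) and that $f$ is Lipschitz
continuous in $u$ on bounded sets. Then \eqref{1.eq}--\eqref{1.bic} has a global
renormalized solution $u$, and for all $T>0$,
\begin{equation}\label{1.est}
  \operatorname*{ess\,sup}_{0<t<T}\int_\Omega|u|\Lambda(u)^{1+\kappa}dx
  +\int_{\Omega_T}\Lambda(u)^\kappa|\na u|^2dxdt<\infty.
\end{equation}
If $|f|\le C_T(1+|u|^{2+1/d})$, then $u$ is a weak solution.
\end{theorem}

Both \eqref{1.wcd} and \eqref{1.dbc} imply (H3) with $\kappa=0$, so the result of
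\cite{ChJu19} is included. The freedom to choose $\kappa$ is a substantial gain.
If $a_{ij}=\gamma_j>0$, the theorem applies for all $\gamma$, $\pi$, and $a_{i0}$,
although $h''A$ may be indefinite (Example \ref{ex.common}). Even for $f=0$, it
covers matrices that violate the conditions of \cite{CDJ18,CJW23,DuHu26}
(Example \ref{ex.new}).

It is natural to ask whether (H3) can be dropped altogether. The answer is no, and
(H3) is essentially necessary. Consider the opposite condition:
\begin{equation}\label{1.neg}
  \mbox{for every }\kappa\in\R,\mbox{ there exists }(u,z)\mbox{ such that }
  Q_{\pi,\kappa}(u,z)<0.
\end{equation}

\begin{theorem}[Blow-up and nonexistence]\label{thm.non}
Let $\Omega=(0,1)$, $b=0$, and let \eqref{1.neg} hold. Then there exist a smooth
function $f$, independent of $(x,t)$ if $n\ge3$, with
$$
  h'(u)\cdot f\le0,\qquad|f|\le C|u|^2,
$$
a smooth positive initial datum $u^0$, and a time $T^*<\infty$ such that:
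\begin{enumerate}[label=\rm(\roman*),leftmargin=10mm]
\item Problem \eqref{1.eq}--\eqref{1.bic} has a smooth positive solution $\bar u$
on $[0,1]\times[0,T^*)$, and $\min_x\bar u_i(x,t)\to\infty$ as $t\to T^*$ for
every $i$.
\item If (H5) holds, then \eqref{1.eq}--\eqref{1.bic} has no global renormalized
solution.
\end{enumerate}
\end{theorem}

\begin{proposition}[The remaining matrices]\label{prop.gap}
Fix $\pi$. If \eqref{1.neg} fails for $(a_{ij})$, then (H3) holds for
$(a_{ij}+\eps\pi_j)$ for every $\eps>0$. Hence, the matrices that satisfy neither
(H3) nor \eqref{1.neg} form a Lebesgue null set.
\end{proposition}

In particular, for two species, arbitrary $\pi$ and $a_{i0}$, and almost every
$(a_{ij})$, global renormalized solutions exist for all smooth entropy-dissipating
reactions and smooth data if and only if (H3) holds. If $n=2$ and $a_{11}=a_{22}$,
the constant $4$ in \eqref{1.wcd} is optimal (Example \ref{ex.sharp}).

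The proofs consist of four steps.

{\em Step 1: Entropy.} The function $F(h)$ is dissipated by the diffusion only for
large densities. For bounded densities, the reactions are harmless and the entropy
from (H5) can be used. We truncate that entropy in such a way that it loses very
little convexity, and we add a large multiple of it to $F(h)$.

{\em Step 2: Approximation and limit.} We replace the system by the heat equation
for very large densities and solve it in entropy variables on a bounded state
space, following the idea of \cite{Jue15}. The limit uses the truncation method
and the chain rule of \cite{Fis15}, with cut-offs on a logarithmic scale as in
\cite{Fis17}. The defect measure at the level $|u|\approx e^L$ is of order
$L^{-1-\kappa}+L^{-1}$.

{\em Step 3: Blow-up.} Condition \eqref{1.neg} yields a time-periodic pattern on
which diffusion produces entropy, while the total density obeys the equation
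without reaction. A slowly modulated multiple of this pattern blows up. The
reaction is read off from the prescribed solution, a device known from the
examples of Pierre and Schmitt \cite{PiSc97}.

{\em Step 4: Nonexistence.} A relative entropy argument in the spirit of
\cite{Fis17,ChJu19b}, applied to the entropy from (H5), shows that a renormalized
solution must follow $\bar u$.

Some cases remain open. We do not decide the null set of Proposition
\ref{prop.gap}. It contains the detailed-balance matrices without self-diffusion;
these are listed in the first arXiv version of \cite{ChJu19}, while the journal
version is restricted to systems with self-diffusion. We do not know whether (H5)
can be omitted for $n\ge3$, or whether $f$ in Theorem \ref{thm.non} can be
autonomous for $n=2$. Finally, Theorem \ref{thm.non} needs a nonzero reaction, so
it does not settle the conjecture of \cite{CDJ18} that the diffusion system has
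global weak solutions for all positive coefficients.

The entropy is constructed in Section \ref{sec.ent}, and Theorem \ref{thm.ex} is
proved in Sections \ref{sec.approx} and \ref{sec.lim}. The two parts of Theorem
\ref{thm.non} are shown in Sections \ref{sec.blow} and \ref{sec.non}. Section
\ref{sec.range} contains the proof of Proposition \ref{prop.gap} and the examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of the entropy}\label{sec.ent}

We set $\rho=\pi\cdot u$, $\widetilde\rho=\widetilde\pi\cdot u$,
$\widetilde H=H_{\widetilde\pi,\widetilde\kappa}$, and
$$
  \|z\|_u^2=\sum_{i=1}^n\frac{z_i^2}{u_i},\qquad\mbox{so that}\quad
  |z|^2\le|u|\,\|z\|_u^2.
$$
The letters $c$, $C$ denote positive constants. In this section, $B$ stands for
either of the matrices $A(u)$ and $|u|I$. Since
$(A(u)z)_i=(a_{i0}+\sum_ka_{ik}u_k)z_i+u_i\sum_ja_{ij}z_j$, we have
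\begin{equation}\label{2.B}
  |Bz|\le C(1+|u|)|z|,\qquad\|Bz\|_u\le C(1+|u|)\|z\|_u.
\end{equation}
The Cauchy--Schwarz inequality gives $(\pi\cdot z)^2\le\rho\,z\cdot h''(u)z$.
Therefore, for $\kappa>-1$,
\begin{equation}\label{2.H}
  c\|z\|_u^2\le z\cdot H_{\pi,\kappa}(u)z\le C\|z\|_u^2.
\end{equation}

\begin{lemma}\label{lem.coer}
Let (H5) hold. Then $z\cdot\widetilde HBz\ge c|u|\|z\|_u^2$. If also (H3) holds,
then $Q_{\pi,\kappa}(u,z)\ge c|u|\|z\|_u^2$.
\end{lemma}

\begin{proof}
As all $a_{ij}$ are positive,
$$
  Q_{\pi,\kappa}(u,z)\ge\sum_{i,j=1}^n\pi_ia_{ij}u_j\frac{z_i^2}{u_i}-C|z|^2
  \ge c|u|\|z\|_u^2-C|z|^2.
$$
Adding a multiple of the inequality in (H3) proves the second claim. Next,
$\widetilde H(su)A(su)=s^{-1}\widetilde H(u)A^0+\widetilde H(u)A^1(u)$. The limits
$s\to0$ and $s\to\infty$ in (H5) show that $z\cdot\widetilde HA^0z\ge0$ and
$Q_{\widetilde\pi,\widetilde\kappa}\ge\widetilde\alpha|z|^2$. Thus, the same
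argument gives the first claim for $B=A(u)$. For $B=|u|I$, it follows from
\eqref{2.H}.
\end{proof}

Fix a nonincreasing function $\chi\in C^\infty(\R)$ with $\chi=1$ on
$(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $L\in\N$, let
$\chi_L(r)=\chi(L^{-1}\log r)^4$ and $\chi_L(0)=1$. The derivatives of $\chi_L$
are supported in $[e^L,e^{2L}]$, and
\begin{equation}\label{2.chi}
  r|\chi_L'(r)|+r^2|\chi_L''(r)|\le CL^{-1}\chi_L(r)^{1/2}.
\end{equation}
The matrix $\widetilde H$ is the Hessian of
$$
  E(u)=m(u)+(1+\widetilde\kappa)\widetilde\rho\log\widetilde\rho,\qquad
  m(u)=\sum_{i=1}^n\widetilde\pi_iu_i\log\frac{u_i}{\widetilde\rho}.
$$
We truncate the two summands in different ways:
$$
  E_L(u)=\chi_L(\widetilde\rho)m(u)+(1+\widetilde\kappa)\Gamma_L(\widetilde\rho),
  \qquad\Gamma_L(r)=\int_r^\infty(s-r)\frac{\chi_L(s)}{s}ds.
$$
Then $\Gamma_L''=\chi_L/r$. The function $E_L$ is continuous on $[0,\infty)^n$ and
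vanishes for $\widetilde\rho\ge e^{2L}$, and $E_L-E$ is affine on
$\{\widetilde\rho\le e^L\}$.

\begin{lemma}\label{lem.EL}
Let (H5) hold. Then $|z\cdot E_L''z'|\le C\|z\|_u\|z'\|_u$ and
$$
  z\cdot E_L''(u)Bz\ge-CL^{-2}|z|^2\quad\mbox{for }e^L\le\widetilde\rho\le e^{2L},
$$
where $C$ is independent of $L$.
\end{lemma}

\begin{proof}
We compute
$$
  E_L''=\chi_L\widetilde H+\chi_L'(m'\otimes\widetilde\pi+\widetilde\pi\otimes m')
  +\chi_L''m\,\widetilde\pi\otimes\widetilde\pi.
$$
Since $\pa_im=\widetilde\pi_i\log(u_i/\widetilde\rho)$, we have $|m|\le C|u|$ and
$|m'\cdot z|\le C|u|^{1/2}\|z\|_u$. By \eqref{2.chi},
$$
  |z\cdot(E_L''-\chi_L\widetilde H)z'|
  \le CL^{-1}\chi_L^{1/2}|u|^{-1/2}\big(\|z\|_u|z'|+|z|\|z'\|_u\big),
$$
which gives the first claim. For $z'=Bz$ and $\widetilde\rho\ge e^L$, we infer
from \eqref{2.B} and Lemma \ref{lem.coer} that
$$
  z\cdot E_L''Bz\ge c\chi_L|u|\|z\|_u^2-CL^{-1}\chi_L^{1/2}|u|^{1/2}\|z\|_u|z|.
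$$
Young's inequality finishes the proof.
\end{proof}

The following result is the key to Theorem \ref{thm.ex}.

\begin{proposition}\label{prop.eta}
Under the assumptions of Theorem \ref{thm.ex}, there exists a function
$\eta\in C^0([0,\infty)^n)\cap C^\infty((0,\infty)^n)$ such that for all
$u\in(0,\infty)^n$ and $z,\beta\in\R^n$:
\begin{enumerate}[label=\rm(E\arabic*),leftmargin=12mm,itemsep=3pt]
\item $c(1+|u|\Lambda^{1+\kappa})\le\eta\le C(1+|u|\Lambda^{1+\kappa})$;
\item $z\cdot\eta''z\ge c\Lambda^\kappa\|z\|_u^2$ and
$z\cdot\eta''Az\ge c\Lambda^\kappa|z|^2$;
\item $|z\cdot\eta''(u_1\beta_1,\ldots,u_n\beta_n)|^2
\le C|\beta|^2\Lambda^\kappa\,z\cdot\eta''Az$;
\item $\eta'\cdot f\le C_T\eta$ for $(x,t)\in\Omega_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\kappa=0$, we take $\eta=1+h$, since $z\cdot h''Az\ge Q_{\pi,0}\ge\alpha|z|^2$
and the left-hand side of (E3) equals $|\sum_i\pi_i\beta_iz_i|^2$. Let
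$\kappa\neq0$.

{\em Step 1: Large densities.} Choose $s_0\ge e$ with $s_0>\max_{|u|\le1}h$ and
set
$$
  G(u)=F(h(u)),\qquad F(s)=\int_0^s\big(1-\chi(\sigma/s_0)\big)(\log\sigma)^\kappa d\sigma.
$$
Then $G=0$ for $|u|\le1$, and $G/(\rho\Lambda^{1+\kappa})\to1$ as $|u|\to\infty$.
For large $|u|$,
$$
  G''=(\log h)^\kappa\Big(h''+\kappa\frac{h'\otimes h'}{h\log h}\Big).
$$
Let $\ell=\log\rho$. The functions $s\log s$ and $s\log^2s$ are bounded on bounded
intervals, so
$$
  h=\rho\ell+O(\rho),\qquad|h'\cdot z-\ell\,\pi\cdot z|\le C\rho^{1/2}\|z\|_u.
$$
In particular, $h\log h=\rho\ell^2(1+o(1))$. It follows that, as $|u|\to\infty$,
$$
  z\cdot G''z'=(\log h)^\kappa\big(z\cdot H_{\pi,\kappa}z'+o(1)\|z\|_u\|z'\|_u\big).
$$
On bounded sets, $|h'\cdot z|\le C\|z\|_u$. Hence,
$|z\cdot G''z'|\le C\Lambda^\kappa\|z\|_u\|z'\|_u$ for all $u$. We now take
$z'=Bz$ and use \eqref{2.B}, \eqref{2.H}, Lemma \ref{lem.coer}, and
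$|z\cdot H_{\pi,\kappa}A^0z|\le C\|z\|_u^2$. This yields constants
$R,c_1,C_1>0$ such that
$$
  z\cdot G''Bz\ge\begin{cases}
  c_1\Lambda^\kappa|u|\|z\|_u^2&\mbox{if }|u|\ge R,\\
  -C_1|u|\|z\|_u^2&\mbox{if }|u|\le R.\end{cases}
$$

{\em Step 2: Definition of $\eta$.} We set $\eta=G+KE_L+K'$. First, choose $K$
such that $Kz\cdot\widetilde HBz\ge(C_1+1)|u|\|z\|_u^2$. Second, choose $L$ so
large that $\widetilde\rho<e^L$ whenever $|u|\le R$, and that
$$
  KCL^{-2}\le\tfrac12c_1\Lambda^\kappa\quad\mbox{for }e^L\le\widetilde\rho\le e^{2L},
$$
with $C$ from Lemma \ref{lem.EL}. This is possible since $\Lambda$ is comparable
to $L$ on this set and $\kappa>-1$. Third, choose $K'$ such that $\eta\ge1$. Then
(E1) holds. Since $E_L''=\widetilde H$ for $\widetilde\rho\le e^L$, we have for
all $u$,
$$
  z\cdot\eta''Bz\ge c\Lambda^\kappa|u|\|z\|_u^2,\qquad
  |z\cdot\eta''z'|\le C\Lambda^\kappa\|z\|_u\|z'\|_u.
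$$
These inequalities imply (E2) and, because of
$\|(u_i\beta_i)_i\|_u^2\le|u||\beta|^2$, also (E3).

{\em Step 3: Reactions.} As $F'\ge0$, Hypothesis (H2) gives
$G'\cdot f\le C_TF'(h)(1+h)\le C_T\eta$. Letting $u_i\to0$ in (H2) with the other
components fixed and positive, and using continuity, we see that $f_i\ge0$ on
$\{u_i=0\}$. By Lipschitz continuity, $-C_Tu_i\le f_i\le C_T$ on the support of
$E_L$. The derivative
$$
  \pa_iE_L=\widetilde\pi_i\big(\chi_L\log(u_i/\widetilde\rho)+\chi_L'm
  +(1+\widetilde\kappa)\Gamma_L'(\widetilde\rho)\big)
$$
is bounded from above, and $u_i|\pa_iE_L|$ is bounded. Thus, $f_i\pa_iE_L\le C_T$,
whatever the sign of $\pa_iE_L$. This proves (E4).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence for an approximate problem}\label{sec.approx}

For large $M\in\N$, let $\theta=\chi(\rho/M)$ and
$$
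  J_i^M(u)=\theta J_i(u)+(1-\theta)M\na u_i,\qquad f^M=\theta f,\qquad
  \mathcal D=\{u\in(0,\infty)^n:\rho<3M\}.
$$
By truncation and mollification, we find
$u^{0,M}\in C^0(\overline\Omega;(0,\infty)^n)$ such that $\pi\cdot u^{0,M}<M$,
$\int_\Omega\eta(u^{0,M})dx\le C$, and $u^{0,M}\to u^0$ in $L^1(\Omega)$ as
$M\to\infty$.

\begin{lemma}\label{lem.approx}
There exists a weak solution $u^M:\Omega\times(0,\infty)\to\overline{\mathcal D}$
to \eqref{1.eq}--\eqref{1.bic} with $(J,f,u^0)$ replaced by $(J^M,f^M,u^{0,M})$.
For all $T>0$, it satisfies $u^M\in L^2(0,T;H^1(\Omega))$ and
\begin{equation}\label{3.est}
  \operatorname*{ess\,sup}_{0<t<T}\int_\Omega\eta(u^M)dx
  +\int_{\Omega_T}\Lambda(u^M)^\kappa|\na u^M|^2dxdt\le C_T,
\end{equation}
where $C_T$ is independent of $M$.
\end{lemma}

\begin{proof}
{\em Step 1: Entropy variables.} Let $\eta_M=\eta+\zeta(\rho)$, where $\zeta$ is
smooth and convex on $[0,3M)$, vanishes on $[0,2M]$, and tends to infinity at
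$3M$. We claim that $\eta_M':\mathcal D\to\R^n$ is a diffeomorphism. By (E2), only
the surjectivity has to be shown. For $w\in\R^n$, the function
$\eta_M(u)-w\cdot u$ has a minimizer $u^*$ in $\{u\in[0,\infty)^n:\rho<3M\}$.
Suppose that $u_i^*=0$ for some $i$. Along a segment $u^*+sz$ pointing into
$\mathcal D$, the second derivative is at least $c/s$, by (E2). Then the first
derivative tends to $-\infty$ as $s\to0$, which contradicts minimality. Thus,
$u^*\in\mathcal D$ and $\eta_M'(u^*)=w$.

{\em Step 2: Galerkin scheme.} Let $X_N$ be the space of $\R^n$-valued polynomials
in $x$ of degree at most $N$. We look for $w_N(t)\in X_N$ such that
$u_N=(\eta_M')^{-1}(w_N)$ satisfies, for all $\phi\in X_N$,
\begin{equation}\label{3.gal}
  \frac{d}{dt}\int_\Omega\Big(u_N+\frac{w_N}{N}\Big)\cdot\phi\,dx
  +\int_\Omega J^M(u_N):\na\phi\,dx=\int_\Omega f^M(x,t,u_N)\cdot\phi\,dx.
\end{equation}
The initial values are chosen such that $w_N(0)\to\eta'(u^{0,M})$ uniformly. This
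is a system of ordinary differential equations with a positive definite mass
matrix, and Carath\'eodory's theorem provides a local solution.

We take $\phi=w_N$. Observe that $\eta_M=\eta$ where $\theta\neq0$, that
$\eta_M''\ge\eta''$, and that $M\|z\|_u^2\ge c|z|^2$ on $\mathcal D$. Then
(E2)--(E4) and Young's inequality give
$$
  J^M(u_N):\na w_N\ge c\Lambda^\kappa|\na u_N|^2-C_T\Lambda^\kappa,\qquad
  f^M\cdot w_N\le C_T\eta(u_N).
$$
Since $\Lambda^\kappa\le C\eta$, Gronwall's lemma shows that for $N\ge N_0(M)$,
$$
  \sup_{0<t<T}\int_\Omega\Big(\eta_M(u_N)+\frac{|w_N|^2}{2N}\Big)dx
  +\int_{\Omega_T}\Lambda(u_N)^\kappa|\na u_N|^2dxdt\le C_T,
$$
with $C_T$ independent of $M$ and $N$. In particular, $w_N$ exists for all $t>0$.

{\em Step 3: Limit $N\to\infty$.} For fixed $M$, the sequence $(u_N)$ is bounded
in $L^\infty(\Omega_T)$ and in $L^2(0,T;H^1(\Omega))$, and $w_N/N\to0$ in
$L^\infty(0,T;L^2(\Omega))$. By \eqref{3.gal}, the functions
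$t\mapsto\int_\Omega(u_N+w_N/N)\cdot\phi\,dx$ are bounded in $H^1(0,T)$ for each
polynomial $\phi$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a
subsequence of $(u_N(t))$ converges weakly in $L^2(\Omega)$ for every $t$. It
then converges strongly in $L^2(0,T;H^1(\Omega)')$ and, by interpolation, in
$L^2(\Omega_T)$. The coefficients of $J^M$ and $f^M$ are continuous in
$u\in\overline{\mathcal D}$, so we can pass to the limit in \eqref{3.gal}. The
weak formulation follows by density and \eqref{3.est} by lower semicontinuity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The limits $M\to\infty$, $L\to\infty$}\label{sec.lim}

We need the approximate chain rule of Fischer.

\begin{lemma}[{\cite[Lemma 4]{Fis15}}]\label{lem.chain}
Let $v\in L^2(0,T;H^1(\Omega;\R^k))$ and $v^0\in L^1(\Omega;\R^k)$. For
$j=1,\ldots,k$, let $Z_j\in L^2(\Omega_T;\R^d)$ and $g_j\in L^1(\Omega_T)$, and
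let $\mu_j$ be a finite signed Radon measure on $\overline\Omega\times[0,T)$. Set
$$
  \mathcal R(\Xi,\phi)=\int_{\Omega_T}\Big(-\Xi(v)\pa_t\phi
  +\sum_{j=1}^kZ_j\cdot\na\big(\pa_j\Xi(v)\phi\big)-\Xi'(v)\cdot g\,\phi\Big)dxdt
  -\int_\Omega\Xi(v^0)\phi(\cdot,0)dx.
$$
Assume that $\mathcal R(\Xi,\phi)=\int\phi\,d\mu_j$ for $\Xi(v)=v_j$,
$j=1,\ldots,k$, and all $\phi\in C_0^\infty(\overline\Omega\times[0,T))$. Then,
for all such $\phi$ and all $\Xi\in C^\infty(\R^k)$ with compactly supported
gradient,
$$
  |\mathcal R(\Xi,\phi)|\le C(\Omega)\sup|\Xi'|\,\|\phi\|_{L^\infty(\Omega_T)}
  \sum_{j=1}^k\|\mu_j\|.
$$
\end{lemma}

We use the truncation $\varphi^L:[0,\infty)^n\to\R^{n+1}$,
$$
  \varphi^L(u)=\Big(u\chi_L(\rho),\ \int_0^\rho\chi_L(r)dr\Big).
$$
Each component is, up to a constant, the restriction of a function in
$C_0^\infty(\R^n)$. By \eqref{2.chi}, the first derivatives of $\varphi^L$ are
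bounded uniformly in $L$, the second derivatives are supported in
$\{e^L\le\rho\le e^{2L}\}$, and
\begin{equation}\label{4.phi}
  |\pa_i\pa_k\varphi^L(u)|\le\frac{C}{L|u|}.
\end{equation}

\begin{lemma}\label{lem.weak}
Let (H1) hold and let $u$ be a renormalized solution. Then
$u\in L^{2+1/d}(\Omega_T)$, and $u\in L^1(0,T;L^\infty(\Omega))$ if $d=1$. If
$f(\cdot,\cdot,u)\in L^1(\Omega_T)$, then $u$ is a weak solution.
\end{lemma}

\begin{proof}
Let $\gamma=1-1/(2d)$. The function $(1+|u|)^\gamma$ belongs to
$L^2(0,T;H^1(\Omega))$ and to $L^\infty(0,T;L^{1/\gamma}(\Omega))$. By the
Gagliardo--Nirenberg inequality, it lies in $L^{2+2/(\gamma d)}(\Omega_T)$, which
means that $u\in L^{2+1/d}(\Omega_T)$. For $d=1$, the second claim follows from
$H^1(\Omega)\hookrightarrow L^\infty(\Omega)$. Since
$|u||\na u|\le\Lambda^{-1}|\na u|^2+\Lambda|u|^2$, the fluxes are integrable. We
take $\xi=\varphi_i^L$, $i\le n$, in \eqref{1.ren}. By \eqref{4.phi}, the term
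with the second derivatives of $\xi$ is bounded by
$C\int_{\{\rho\ge e^L\}}(\Lambda^{-1}|\na u|^2+1)dxdt$, which tends to zero as
$L\to\infty$. The other terms converge by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
{\em Step 1: Truncated equations.} Let $M>e^{2L}$, so that $\theta=1$ on the
support of $(\varphi^L)'$. We apply Lemma \ref{lem.chain} with $\mu_j=0$ to $u^M$.
It shows that, in the weak sense with no-flux boundary conditions and initial
datum $\varphi_j^L(u^{0,M})$,
\begin{equation}\label{4.trunc}
  \pa_t\varphi_j^L(u^M)=\diver\sum_{i=1}^n\pa_i\varphi_j^L(u^M)J_i(u^M)
  +(\varphi_j^L)'(u^M)\cdot f(x,t,u^M)-r_j^{L,M},
\end{equation}
where $r_j^{L,M}=\sum_{i,k}\pa_i\pa_k\varphi_j^L(u^M)J_i(u^M)\cdot\na u_k^M$.
Estimates \eqref{4.phi} and \eqref{3.est} give
\begin{equation}\label{4.r}
  \|r_j^{L,M}\|_{L^1(\Omega_T)}
  \le\frac{C_T}{L}\int_{\{e^L\le\pi\cdot u^M\le e^{2L}\}}(|\na u^M|^2+1)dxdt
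  \le C_T(L^{-1-\kappa}+L^{-1}).
\end{equation}

{\em Step 2: Compactness.} For fixed $L$, the functions $\varphi^L(u^M)$ are
bounded in $L^2(0,T;H^1(\Omega))$. By \eqref{4.trunc}, their time derivatives are
bounded in $L^1(0,T;H^s(\Omega)')$ for $s>1+d/2$. Hence, they are relatively
compact in $L^2(\Omega_T)$ \cite[Corollary 4]{Sim87}. Moreover, (E1) and
\eqref{3.est} imply that
$$
  \|u_i^M-\varphi_i^L(u^M)\|_{L^1(\Omega_T)}\le C_TL^{-1-\kappa},\qquad i=1,\ldots,n.
$$
Thus, $(u^M)$ is relatively compact in $L^1(\Omega_T)$. For a diagonal
subsequence, $u^M\to u$ a.e.\ and in $L^1(\Omega_T)$ for all $T>0$.

All powers of $\Lambda(u^M)$ converge in $L^1(\Omega_T)$, and
$|\na u^M|^{3/2}\le\Lambda^\kappa|\na u^M|^2+\Lambda^{-3\kappa}$. Consequently,
$\na u^M\rightharpoonup\na u$ weakly in $L^{3/2}(\Omega_T)$, and
$q(u^M)\na u^M\rightharpoonup q(u)\na u$ weakly in $L^2(\Omega_T)$ for
$q=\Lambda^{\kappa/2}$ and for every continuous $q$ with compact support. This
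proves \eqref{1.est}, and $u$ has the regularity required in Definition \ref{def}.

Passing to the limit $M\to\infty$ in \eqref{4.trunc}, we see that
$v=\varphi^L(u)$ satisfies the assumptions of Lemma \ref{lem.chain} with $k=n+1$,
$v^0=\varphi^L(u^0)$, and
$$
  Z_j=\sum_{i=1}^n\pa_i\varphi_j^L(u)J_i(u),\qquad
  g_j=(\varphi_j^L)'(u)\cdot f(x,t,u).
$$
The measure $\mu_j=\mu_j^L$ is a weak* limit of $-r_j^{L,M}$. By \eqref{4.r},
$\|\mu_j^L\|\to0$ as $L\to\infty$.

{\em Step 3: Renormalization.} Let $\xi\in C_0^\infty(\R^n)$ and choose $R$ such
that $\xi(u)=0$ for $\rho\ge R$. Let $\vartheta\in C_0^\infty(\R)$ equal one on
$[0,R]$ and zero on $[2R,\infty)$, and set
$\Xi(v)=\xi(v_1,\ldots,v_n)\vartheta(v_{n+1})$. Let $e^L>2R$. If $\rho<e^L$, then
$\varphi^L(u)=(u,\rho)$. Otherwise, $\varphi^L_{n+1}(u)>2R$, and $\Xi$ vanishes
near $\varphi^L(u)$. Thus, $\Xi\circ\varphi^L=\xi$ on $[0,\infty)^n$, and
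$\varphi^L$ is linear wherever $\Xi'\circ\varphi^L\neq0$. It follows that
$\mathcal R(\Xi,\phi)$ is exactly the difference of the two sides of
\eqref{1.ren}. It does not depend on $L$, so Lemma \ref{lem.chain} and the limit
$L\to\infty$ show that it vanishes. The last statement of the theorem follows from
Lemma \ref{lem.weak}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Blow-up of smooth solutions}\label{sec.blow}

In this section, we assume \eqref{1.neg} and prove Theorem \ref{thm.non}~(i). Let
$V_i(u)=u_i\sum_ja_{ij}u_j$ and $W=\pi\cdot V$. Then $V'=A^1$, the quadratic form
$W$ is positive on $(0,\infty)^n$ (as $(a_{ij})\neq0$), and
$$
  Q_{\pi,\kappa}(u,z)=Q_{\pi,0}(u,z)+\kappa\rho^{-1}(\pi\cdot z)(W'(u)\cdot z).
$$
Let $\omega^2$ be the first positive Neumann eigenvalue of $-\pa_x^2$ on $(0,1)$,
and let $y(x)=\cos(\omega x)$.

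\begin{lemma}\label{lem.loop}
There exist $P>0$ and smooth $P$-periodic functions $p(s)\in(0,\infty)^n$,
$z(s)\in\R^n$ such that
$$
  \pi\cdot p=1,\qquad\frac{d}{ds}(\pi\cdot z)=-\omega^2W'(p)\cdot z,\qquad
  \int_0^PQ_{\pi,0}(p,z)ds<0.
$$
If $n\ge3$, they can be chosen such that for small $\eps>0$, the map
\begin{equation}\label{5.emb}
  (y,s)\mapsto\frac{p(s)+\eps yz(s)}{\pi\cdot(p(s)+\eps yz(s))}
\end{equation}
is an embedding of $[-1,1]\times\R/P\Z$.
\end{lemma}

\begin{proof}
{\em Step 1: Two states.} On the convex set
$\mathcal X=\{(p,\zeta)\in(0,\infty)^n\times\R^n:\pi\cdot p=\pi\cdot\zeta=1\}$,
define $q=Q_{\pi,0}(p,\zeta)$ and $\beta=W'(p)\cdot\zeta$. By \eqref{1.neg},
continuity, and homogeneity, the function $q+\kappa\beta$ is negative on a
nonempty open subset of $\mathcal X$, for every $\kappa\in\R$.

The function $\beta$ takes both signs. Indeed, $\beta(p,p)=2W(p)>0$. If
$\beta\ge0$ on $\mathcal X$, then $\beta$, being affine in $\zeta$, is independent
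of $\zeta$. Then $W$ is constant on the simplex $\{\pi\cdot p=1\}$, and $W$ is a
positive multiple of $\rho^2$. This gives $Q_{\pi,0}(u,z)\ge W(z)\ge0$, contrary
to \eqref{1.neg}.

We claim that there are points $X_\pm=(p_\pm,\zeta_\pm)\in\mathcal X$ with
\begin{equation}\label{5.two}
  \beta(X_+)>0>\beta(X_-),\qquad
  \frac{q(X_+)}{\beta(X_+)}+\frac{q(X_-)}{|\beta(X_-)|}<0.
\end{equation}
Otherwise, $\kappa:=\sup_{\beta>0}(-q/\beta)\le\inf_{\beta<0}q/|\beta|$ is finite,
and $q+\kappa\beta\ge0$ on the dense set $\{\beta\neq0\}$, a contradiction. As
\eqref{5.two} is an open condition, we may assume that $p_+\neq p_-$ and
$\zeta_\pm\neq p_\pm$.

{\em Step 2: A closed curve.} Let $X(\tau)=(p(\tau),\zeta(\tau))$,
$\tau\in\R/\Z$, be a smooth closed curve in $\mathcal X$ passing through $X_\pm$
at $\tau_\pm$. If $n\ge3$, we choose it such that $p$ is an embedded curve and
$\zeta-p$ is nowhere tangent to it. To this end, select a two-dimensional or
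higher-dimensional simplex as follows. For $n=3$, the simplex is planar; we take a
simple closed curve whose oriented tangents at $p_\pm$ are the vectors
$\zeta_\pm-p_\pm$ turned by a right angle in the same sense, and we let $\zeta-p$
be a positive multiple of the corresponding normal. For $n\ge4$, we take any
embedded closed curve through $p_\pm$ that is not tangent to $\zeta_\pm-p_\pm$
there; the field extends since the complement of a line in $\R^{n-1}$ is
connected.

Let $\nu_\pm$ be smooth positive probability densities on $\R/\Z$, concentrated
near $\tau_\pm$, and set
$$
  \nu=\frac{\nu_+}{\int\beta(X)\nu_+d\tau}+\frac{\nu_-}{|\int\beta(X)\nu_-d\tau|}.
$$
If the concentration is strong enough, \eqref{5.two} gives
$\int\beta(X)\nu\,d\tau=0$ and $\int q(X)\nu\,d\tau<0$. We reparametrize the curve
by $s$, where $ds$ is proportional to $\nu\,d\tau$ and the period is $P$. Then
$\beta$ has mean zero in $s$, and the mean of $q$ is a negative number independent
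of $P$. The function
$$
  r(s)=\exp\Big(-\omega^2\int_0^s\beta\,ds'\Big)=1+O(P)
$$
is $P$-periodic. For small $P$, we have $\int_0^Pr^2q\,ds<0$, and $z=r\zeta$ has
the required properties. Finally, the map \eqref{5.emb} equals
$p+\eps yr(1+\eps yr)^{-1}(\zeta-p)$. For $n\ge3$, it is an embedding for small
$\eps$, by the choice of the curve.
\end{proof}

We work with functions on the torus $\mathbb T=(\R/2\Z)\times(\R/P\Z)$ that are
even in $x$. They satisfy the Neumann condition at $x=0,1$. We denote their mean
by $\langle\cdot\rangle$. For smooth positive functions $k_1$, $k_2$ of this
class, consider the operator
\begin{equation}\label{5.lin}
  \psi\mapsto\pa_s(k_1\psi)-\pa_x^2(k_2\psi)
\end{equation}
from the parabolic H\"older space $C^{2+\delta,1+\delta/2}$ to
$C^{\delta,\delta/2}$, $0<\delta<1$. By Schauder theory, it is a Fredholm operator
of index zero. The solutions to the adjoint equation
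$k_1\pa_s\phi+k_2\pa_x^2\phi=0$ on $\mathbb T$ are constant, by the strong maximum
principle. Hence, the range of \eqref{5.lin} consists of all functions of mean
zero, and its kernel is one-dimensional.

\begin{lemma}\label{lem.U}
For small $\eps>0$, there exists a smooth positive function $\sigma$ on
$\mathbb T$, even in $x$, such that $U=\sigma(x,s)(p(s)+\eps y(x)z(s))$ satisfies
$$
  \pa_s(\pi\cdot U)=\pa_x^2W(U),\qquad\langle Q_{\pi,0}(U,\pa_xU)\rangle<0.
$$
\end{lemma}

\begin{proof}
With $Y=p+\eps yz$, the equation reads as
$$
  \Phi(\eps,\sigma):=\pa_s(\sigma\,\pi\cdot Y)-\pa_x^2(\sigma^2W(Y))=0.
$$
The map $\Phi$ is smooth in the above spaces, and its values have mean zero. By
Lemma \ref{lem.loop}, $\Phi(0,1)=0$ and
$$
  \pa_\eps\Phi(0,1)=y\Big(\frac{d}{ds}(\pi\cdot z)+\omega^2W'(p)\cdot z\Big)=0.
$$
The derivative $\pa_\sigma\Phi(0,1)=\pa_s-2W(p(s))\pa_x^2$ is of type
\eqref{5.lin} and annihilates the constants. Thus, it is an isomorphism between
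the subspaces of mean zero. The implicit function theorem provides a solution
$\sigma=1+O(\eps^2)$ in $C^{2+\delta,1+\delta/2}$, which is smooth by parabolic
regularity. Since $\pa_xU=\eps y'z+O(\eps^2)$, we obtain
$$
  \langle Q_{\pi,0}(U,\pa_xU)\rangle
  =\eps^2\langle(y')^2\rangle\langle Q_{\pi,0}(p,z)\rangle+O(\eps^3)<0. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.non} (i)]
{\em Step 1: The solution.} Fix $U$ as in Lemma \ref{lem.U} and set
$S=\pa_sU-\pa_x^2V(U)$. Then $\pi\cdot S=0$, and an integration by parts gives
$$
  \langle h'(U)\cdot S\rangle=\langle Q_{\pi,0}(U,\pa_xU)\rangle
  =-2\gamma\langle\pi\cdot U\rangle\quad\mbox{for some }\gamma>0.
$$
Therefore, the right-hand side of
\begin{equation}\label{5.psi}
  \pa_s(\psi\,\pi\cdot U)-2\pa_x^2(\psi W(U))
  =-h'(U)\cdot S-\gamma\,\pi\cdot U-\gamma\langle\pi\cdot U\rangle
\end{equation}
has mean zero, and \eqref{5.psi} has a smooth solution $\psi$ on $\mathbb T$, even
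in $x$. For large $\ell_0$ and $s\ge0$, we define
$$
  \ell(s)=(\ell_0^2+2\gamma s)^{1/2},\qquad t=\int_0^se^{-\ell(s')}ds',\qquad
  \bar u(x,t)=e^\ell\Big(1+\frac{\psi(x,s)}{\ell}\Big)U(x,s).
$$
The time $t$ ranges over a finite interval $[0,T^*)$, and all components of
$\bar u$ tend to infinity uniformly as $t\to T^*$. We set $u^0=\bar u(\cdot,0)$
and
$$
  g=\pa_t\bar u-\pa_x(A(\bar u)\pa_x\bar u)
  =\pa_t\bar u-\pa_x^2\big(A^0\bar u+V(\bar u)\big).
$$
Since $\pa_t=e^\ell\pa_s$ and $\ell'=\gamma/\ell$, we find that
\begin{align*}
  e^{-2\ell}g&=S+\ell^{-1}\big(\pa_s(\psi U)-2\pa_x^2(\psi V(U))+\gamma U\big)
  +O(\ell^{-2}),\\
  h'(\bar u)&=\ell\pi+h'(U)+O(\ell^{-1}).
\end{align*}
We multiply these expansions and use $\pi\cdot S=0$ and \eqref{5.psi}:
$$
  e^{-2\ell}h'(\bar u)\cdot g=-\gamma\langle\pi\cdot U\rangle+O(\ell^{-1}).
$$
Hence, if $\ell_0$ is large, there exist $c_0,C_0>0$ such that the following
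inequalities hold with $v=\bar u$ on $[0,1]\times[0,T^*)$:
\begin{equation}\label{5.open}
  h'(v)\cdot g<0,\qquad|g|<C_0|v|^2,\qquad\min_iv_i>c_0|v|,\qquad|v|>1.
\end{equation}

{\em Step 2: The reaction.} Let $n\ge3$. Being smooth, even, and $2$-periodic in
$x$, the functions $\bar u$ and $g$ are smooth functions of
$(y,t)\in[-1,1]\times[0,T^*)$ \cite{Whi43}. The direction
$\bar u/(\pi\cdot\bar u)$ is given by the embedding \eqref{5.emb}. Thus,
$(y,t)\mapsto\bar u$ is an immersion, and $\bar u$ determines $y$ and $s$ modulo
$P$. For fixed $\psi$, the factor $e^\ell(1+\psi/\ell)$ is strictly increasing in
$\ell\ge\ell_0$, so the immersion is injective. It is proper since
$|\bar u|\to\infty$. Its image $\Sigma$ is therefore a closed embedded surface
with boundary in $(0,\infty)^n$, and $g$ is a smooth function on $\Sigma$.

We extend $g$ smoothly to $(0,\infty)^n$. Then \eqref{5.open} holds for all $v$ in
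an open neighborhood of $\Sigma$. We define $f$ as the product of $g$ and a smooth
cut-off function with values in $[0,1]$, which equals one on $\Sigma$ and is
supported in this neighborhood. Then $f$ is smooth on $[0,\infty)^n$ and has the
stated properties, and $\bar u$ solves \eqref{1.eq}--\eqref{1.bic}.

For $n=2$, we apply the same extension to the graph $\{(x,t,\bar u(x,t))\}$, which
is a closed embedded surface in $[0,1]\times[0,\infty)\times(0,\infty)^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nonexistence of renormalized solutions}\label{sec.non}

\begin{proof}[Proof of Theorem \ref{thm.non} (ii)]
Let $f$, $u^0$, and $\bar u$ be as in Section \ref{sec.blow}. Suppose that $u$ is
a global renormalized solution, and let $T<T^*$. We show that $u=\bar u$ in
$\Omega_T$. As $T<T^*$ is arbitrary, this contradicts
$u\in L^\infty(0,T^*;L^1(\Omega))$.

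We write $u_x=\pa_xu$ and suppress the dependence of $f$ on $(x,t)$. By Lemma
\ref{lem.weak}, $u\in L^3(\Omega_T)\cap L^1(0,T;L^\infty(\Omega))$, and $u$ is a
weak solution. By \eqref{5.open}, $f(u)$ vanishes unless $\min_iu_i>c_0|u|$ and
$|u|>1$. In particular, $E'(u)\cdot f(u)$ is well defined and bounded in modulus
by $C|u|^2\Lambda\in L^1(\Omega_T)$.

{\em Step 1: Entropy inequality.} Let $u^\eps=u+\eps\one$, where $\eps$ runs
through a null sequence, and set
$$
  D=\liminf_{\eps\to0}u_x\cdot\widetilde H(u^\eps)A(u^\eps)u_x
  \ge\widetilde\alpha|u_x|^2.
$$
We use $\xi(u)=E_L(u^\eps)$ in \eqref{1.ren}, with $\phi$ depending only on time.
For a.e.\ $t<T$,
$$
  \int_\Omega E_L(u^\eps(t))dx+\int_{\Omega_t}u_x\cdot E_L''(u^\eps)A(u)u_x\,dxds
  =\int_\Omega E_L(u^0+\eps\one)dx+\int_{\Omega_t}E_L'(u^\eps)\cdot f(u)dxds.
$$
We have $A(u)=A(u^\eps)-\eps A^1(\one)$. By Lemma \ref{lem.EL},
$$
  \eps|u_x\cdot E_L''(u^\eps)A^1(\one)u_x|
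  \le C\Big(\sum_{i=1}^n\frac{\eps}{u_i+\eps}|\pa_xu_i|^2\Big)^{1/2}|u_x|
  \,1_{\{\widetilde\rho\le e^{2L}\}}.
$$
This tends to zero in $L^1(\Omega_T)$, because $\pa_xu_i=0$ a.e.\ on $\{u_i=0\}$.
Lemma \ref{lem.EL} and Fatou's lemma then give
\begin{align*}
  \int_\Omega E_L(u(t))dx+\int_{\Omega_t\cap\{\widetilde\rho<e^L\}}D\,dxds
  &\le\int_\Omega E_L(u^0)dx+\int_{\Omega_t}E_L'(u)\cdot f(u)dxds\\
  &\phantom{xx}+\frac{C}{L^2}\int_{\Omega_T\cap\{\widetilde\rho\le e^{2L}\}}|u_x|^2dxds.
\end{align*}
The last term is at most $C/L$, since $\Lambda^{-1}|u_x|^2$ is integrable. As $u$
is a weak solution, we may add an affine function of $\widetilde\rho$ to $E_L$ in
this inequality. We choose it such that the sum $\widehat E_L$ equals $E$ for
$\widetilde\rho\le e^L$. It follows from $0\le\Gamma_L''\le1/r$ that
$\widehat E_L\ge-C(1+|u|)$, and that $|\widehat E_L'|\le C\Lambda$ on the support
of $f$, uniformly in $L$. The limit $L\to\infty$ yields, for a.e.\ $t<T$,
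\begin{equation}\label{6.ei}
  \int_\Omega E(u(t))dx+\int_{\Omega_t}D\,dxds
  \le\int_\Omega E(u^0)dx+\int_{\Omega_t}E'(u)\cdot f(u)dxds.
\end{equation}

{\em Step 2: Relative entropy.} Let $v=u-\bar u$, $\bar w=E'(\bar u)$, and
$\mathcal E=E(u)-E(\bar u)-\bar w\cdot v$. We subtract from \eqref{6.ei} the weak
formulation for $u$, tested with $\bar w$. Then we insert
$$
  \pa_t\big(\bar w\cdot\bar u-E(\bar u)\big)=\pa_t\bar w\cdot\bar u,\qquad
  \pa_t\bar w=\widetilde H(\bar u)\big((A(\bar u)\bar u_x)_x+f(\bar u)\big),
$$
and integrate by parts, using $\bar u_x=0$ on $\pa\Omega$. The result is
$$
  \int_\Omega\mathcal E(t)dx\le\int_{\Omega_t}(I_1+I_2)dxds,
$$
where
\begin{align*}
  I_1&=-D+\widetilde H(\bar u)\bar u_x\cdot A(u)u_x
  +(\widetilde H(\bar u)v)_x\cdot A(\bar u)\bar u_x,\\
  I_2&=(E'(u)-\bar w)\cdot f(u)-\widetilde H(\bar u)v\cdot f(\bar u).
\end{align*}
Choose $\delta>0$ such that $\bar u_i\ge2\delta$ in $\Omega_T$ for all $i$.

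Consider first the points with $|v|\le\delta$. There, $\mathcal E\ge c|v|^2$ and
$|I_2|\le C|v|^2$, and $D=\widetilde H(u)u_x\cdot A(u)u_x$. Set
$\zeta=\widetilde H(u)u_x-\widetilde H(\bar u)\bar u_x$. By the symmetry of $E'''$,
$$
  \zeta=(\widetilde H(\bar u)v)_x+O(|v||v_x|+|v|^2).
$$
Moreover, $\zeta=\widetilde H(u)v_x+O(|v|)$ and
$A(u)u_x-A(\bar u)\bar u_x=A(u)v_x+O(|v|)$. Therefore, by (H5),
\begin{align*}
  I_1&=-\zeta\cdot\big(A(u)u_x-A(\bar u)\bar u_x\big)+O(|v||v_x|+|v|^2)\\
  &\le-\widetilde\alpha|v_x|^2+C|v||v_x|+C|v|^2\le C|v|^2.
\end{align*}

At the points with $|v|>\delta$, the strict convexity and the growth of $E$ give
$\mathcal E\ge c(1+|u|)\Lambda$, while
$$
  I_1\le-\widetilde\alpha|u_x|^2+C(1+|u|)(1+|u_x|)\le C(1+|u|)^2,\qquad
  I_2\le C(1+|u|)^2\Lambda.
$$
In both cases, $I_1+I_2\le C(1+|u|)\mathcal E$. Thus,
$$
  \int_\Omega\mathcal E(t)dx\le C\int_0^t\big(1+\|u(s)\|_{L^\infty(\Omega)}\big)
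  \int_\Omega\mathcal E(s)dx\,ds.
$$
The function $\int_\Omega\mathcal E\,dx$ is bounded by \eqref{6.ei}, and
$\|u\|_{L^\infty(\Omega)}\in L^1(0,T)$. Gronwall's lemma shows that $u=\bar u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The range of coefficients}\label{sec.range}

We first verify the statements made in the introduction about (H3) and (H5). Set
$\Delta_{ij}=(\sqrt{\pi_ia_{ij}}-\sqrt{\pi_ja_{ji}})^2$. As in \cite{CDJ18}, the
arithmetic-geometric mean inequality gives
$$
  Q_{\pi,0}(u,z)\ge2\sum_{i=1}^n\pi_ia_{ii}z_i^2-\sum_{i<j}\Delta_{ij}|z_iz_j|.
$$
Hence, \eqref{1.wcd} and \eqref{1.dbc} imply (H3) with $\kappa=0$. Since $h''A^0$
is positive semidefinite, each of them, for arbitrary weights, implies (H5) if all
$a_{ij}$ are positive. For $n=2$, the weights $\widetilde\pi=(a_{21},a_{12})$
satisfy \eqref{1.dbc}.

Next, let (H3) hold and let all $a_{ij}$ be positive. Then (H5) holds with
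$(\widetilde\pi,\widetilde\kappa)=(\pi,\kappa)$ as soon as
$z\cdot H_{\pi,\kappa}A^0z\ge0$. For equal $a_{i0}$, this is \eqref{2.H}. It is
also true if $\kappa^2\max_ia_{i0}\le\min_ia_{i0}$, since for positive $a_{i0}$,
the Cauchy--Schwarz inequality gives
$$
  |\pi\cdot z|\,|\pi\cdot A^0z|
  \le\Big(\frac{\max_ia_{i0}}{\min_ia_{i0}}\Big)^{1/2}\rho\,z\cdot h''A^0z.
$$

\begin{proof}[Proof of Proposition \ref{prop.gap}]
Write $z=ru+z^\perp$ with $\pi\cdot z^\perp=0$, and set $X=\rho r$ and
$Y=(\rho\,z^\perp\cdot h''z^\perp)^{1/2}$. Then $|z|^2\le C(X^2+Y^2)$ and
$H_{\pi,\kappa}z=h''z^\perp+(1+\kappa)r\pi$. With $W$ as in Section
\ref{sec.blow},
$$
  Q_{\pi,\kappa}=Q_{\pi,-1}+(1+\kappa)\big(2W(u)r^2+rW'(u)\cdot z^\perp\big),\qquad
  |rW'(u)\cdot z^\perp|\le C|X|Y.
$$
This leads to the following implication:
\begin{equation}\label{7.small}
  Q_{\pi,-1}\ge cY^2\mbox{ and }W\ge c\rho^2\quad\Longrightarrow\quad
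  \mbox{(H3) holds for small }1+\kappa>0.
\end{equation}
The form $Q_{\pi,\kappa}$ is linear in $(a_{ij})$, and for the matrix
$a_{ij}=\pi_j$, it equals $Y^2+2(1+\kappa)X^2$.

Now let $Q_{\pi,\kappa}\ge0$ for some $\kappa\in\R$. If $(a_{ij})=0$, we take
$\kappa=0$. Otherwise, the choice $z=u$ shows that $\kappa\ge-1$. If $\kappa>-1$,
then $(a_{ij}+\eps\pi_j)$ satisfies (H3) with the same $\kappa$. If $\kappa=-1$,
this matrix satisfies the assumptions of \eqref{7.small}.

Consequently, every line with direction $(\pi_j)_{i,j}$ contains at most one
matrix that satisfies neither (H3) nor \eqref{1.neg}. These matrices form a
semialgebraic, hence measurable, set, and Fubini's theorem finishes the proof.
\end{proof}

\begin{example}[Optimality of the weak cross-diffusion condition]\label{ex.sharp}
Let $\pi=\one$ and $a_{ij}>0$. Take $z=(1,-1,0,\ldots,0)$ and
$u_2/u_1=(a_{21}/a_{12})^{1/2}$, and let the other densities tend to zero. Then
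$\pi\cdot z=0$, and $Q_{\pi,\kappa}\to2(a_{11}+a_{22})-\Delta_{12}$ for every
$\kappa$. Thus, \eqref{1.neg} holds if
$$
  \big(\sqrt{a_{12}}-\sqrt{a_{21}}\big)^2>2(a_{11}+a_{22}).
$$
For $n=2$ and $a_{11}=a_{22}$, this is the reverse of \eqref{1.wcd}. For $n=3$,
take $a_{12}=a_{13}=16$ and all other $a_{ij}=1$. This matrix satisfies
\eqref{1.neg} and is in detailed balance with the weights $(1,16,16)$. Theorem
\ref{thm.non} then provides an autonomous entropy-dissipating reaction without a
global renormalized solution. Detailed balance with respect to the wrong weights
is therefore not sufficient.
\end{example}

\begin{example}[A common crowding effect]\label{ex.common}
Let $a_{ij}=\gamma_j>0$, so that all species respond to the weighted density
$\gamma\cdot u$. Then $Q_{\pi,-1}=(\gamma\cdot u)Y^2/\rho$ and
$W=(\gamma\cdot u)\rho$. By \eqref{7.small}, (H3) holds for every $\pi$. Since
\eqref{1.dbc} holds with the weights $\gamma$, (H5) is satisfied for all
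$a_{i0}\ge0$. The Boltzmann entropy of the reactions need not be dissipated: for
$\gamma=(49,1)$, $\pi=(1,1)$, $u=(1,49)$, and $z=(1,-7)$, we have
$Q_{\pi,0}(u,z)=-56$.
\end{example}

\begin{example}[No Boltzmann entropy for any weights]\label{ex.new}
Let $\pi=\one$, $0<\kappa<1/5$, $0<s_1\le\cdots\le s_n$, and
$$
  a_{ij}=s_k\big(1+\kappa\operatorname{sgn}(i-j)\big),\qquad k=\max\{i,j\}.
$$
Set $Y_{ij}=z_i/u_i+z_j/u_j$ and $S=\sum_{i,j}s_ku_iu_jY_{ij}^2$. The diagonal
terms show that $S\ge4s_1|z|^2$. Symmetrizing the sum in the definition of
$Q_{\pi,\kappa}$ with respect to $i$ and $j$, we obtain
$$
  Q_{\pi,\kappa}=\frac{1-\kappa}{2}S
  +\frac{\kappa}{\rho}\sum_{i,j=1}^ns_ku_iu_jY_{ij}\sum_{l=1}^nu_lY_{lk}.
$$
By the Cauchy--Schwarz inequality, the modulus of the last term is at most
$$
  \frac{2\kappa}{\rho}\sum_{k=1}^ns_ku_k\Big(\sum_{l=1}^nu_l|Y_{lk}|\Big)^2
  \le2\kappa\sum_{k,l=1}^ns_ku_ku_lY_{lk}^2\le2\kappa S.
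$$
Hence, (H3) holds with $\alpha=2(1-5\kappa)s_1$. If
$\kappa^2\max_ia_{i0}\le\min_ia_{i0}$, Theorem \ref{thm.ex} applies, and for
$f=0$, it yields a global weak solution.

Now let $n=3$ and $a_{i0}>0$. By \cite[Theorem 1]{DuHu26}, the matrix $h''A$ is
positive definite for some choice of the weights if and only if
$$
  \Big|\log\frac{a_{12}a_{23}a_{31}}{a_{21}a_{32}a_{13}}\Big|
  \le4\sum_{i<j}\sinh^{-1}\Big(\Big(\frac{a_{ii}a_{jj}}{a_{ij}a_{ji}}\Big)^{1/4}\Big).
$$
The left-hand side equals $\log((1+\kappa)/(1-\kappa))>0$, while the right-hand
side tends to zero as $s_1/s_2\to0$ and $s_2/s_3\to0$. Thus, the triangle
condition fails for small ratios. The condition of \cite{CJW23}, namely
$8\widetilde\pi_ia_{ii}>\sum_{j\neq i}\widetilde\pi_ja_{ji}$ for some weights,
implies $64a_{11}a_{33}>a_{13}a_{31}$ and fails as well.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

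\end{document}
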